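\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\sizeof}[1]{\left\lvert{#1}\right\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{problem}[proposition]{Problem}

\title{Decomposing Regular Tournaments into Directed Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that for every $\ell\geq 6$, a large oriented graph with minimum semidegree close to half its order can be decomposed into directed $\ell$-cycles whenever the obvious divisibility conditions hold. For $\ell\in\{3,4,5\}$ this fails even for regular tournaments, so the question is settled for every fixed cycle length.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1968, Kelly conjectured that the arcs of a regular tournament can always be partitioned into directed Hamilton cycles. K\"uhn and Osthus~\cite{KO} proved this for large tournaments. Here we consider cycles of a fixed length $\ell$. Throughout, walks, paths and cycles are directed, and an \emph{oriented graph} is an orientation of a simple graph. An \emph{$\ell$-decomposition} of an oriented graph $D$ is a partition of its arcs into $\ell$-cycles. If one exists, then $D$ is \emph{balanced}, meaning that $d^+(v)=d^-(v)$ for every vertex $v$, and $\ell$ divides $\sizeof{E(D)}$. When both conditions hold we call $D$ \emph{$\ell$-divisible}. An $n$-vertex oriented graph is \emph{$\eps$-dense} if all its indegrees and outdegrees are at least $(\frac12-\eps)n$.

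In several related settings, divisibility is the only obstruction once the host is large. Wilson~\cite{Wilson} proved this for decompositions of complete graphs into copies of a fixed graph, and Barber, K\"uhn, Lo, and Osthus~\cite{BKLO} proved it for undirected graphs of high minimum degree. Keevash~\cite{Keevash} proved it for decompositions of quasirandom digraphs into cycles. A regular tournament can be far from quasirandom, however, and triangles already behave differently there. Yuster~\cite{Yuster} showed that some regular tournaments have fewer than $n^2/8$ arc-disjoint triangles. Akaria and Yuster~\cite{AY} placed the minimum packing number asymptotically between $n^2/11.43$ and $n^2/9$, whereas a decomposition requires about $n^2/6$ triangles.

This leaves the problem for longer cycles; see the survey of Glock, K\"uhn, and Osthus~\cite{GKO} for decomposition problems in dense graphs and oriented graphs. In our own words, the question is: \emph{for which $\ell$ does every large, sufficiently dense, $\ell$-divisible oriented graph have an $\ell$-decomposition?} We know of no earlier positive answer for any fixed $\ell$, even for tournaments. The next two results answer the question for all $\ell$.

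\begin{theorem}\label{thm:main}
For every $\ell\geq 6$ there are $\eps>0$ and $n_0$ such that every $\ell$-divisible $\eps$-dense oriented graph on at least $n_0$ vertices has an $\ell$-decomposition. In particular, a large regular tournament on $n$ vertices has an $\ell$-decomposition if and only if $\ell$ divides $\binom n2$.
\end{theorem}

\begin{proposition}\label{prop:small}
For each $\ell\in\{3,4,5\}$ there are arbitrarily large $\ell$-divisible tournaments with no $\ell$-decomposition.
\end{proposition}

\begin{proof}
For $\ell\in\{3,4\}$, take $n>3$ with $n\equiv 1\pmod{2\ell}$. Consider the rotational tournament on $\mathbb{Z}_n$, which has an arc $x\to x+j$ of \emph{step} $j$ for $1\leq j\leq (n-1)/2$. The steps on an $\ell$-cycle sum to a positive multiple of $n$ below $2n$, hence to $n$. All steps together sum to $n(n^2-1)/8$. A decomposition would therefore have $(n^2-1)/8$ cycles, and this differs from $\binom n2/\ell$.

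For $\ell=5$, let $m$ be an odd multiple of $5$. Take three regular tournaments of order $m$ and join them by all arcs from the first to the second, the second to the third, and the third to the first. A $5$-cycle contains zero or three of the $3m^2$ joining arcs. Covering these would take $2m^2$ of the other arcs, of which there are only $3\binom m2$.
\end{proof}

The main new work lies in the fractional version of Theorem~\ref{thm:main}. A \emph{fractional $\ell$-decomposition} assigns nonnegative weights to the $\ell$-cycles so that the cycles through each arc have total weight $1$.

\begin{theorem}\label{thm:frac}
For every $\ell\geq6$ there is $\eps_1>0$ such that every sufficiently large balanced $\eps_1$-dense oriented graph has a fractional $\ell$-decomposition.
\end{theorem}

Our proof uses compactness and gives no explicit value of $\eps$. When $3\nmid\ell$, a triangle with its vertices replaced by equal independent sets shows that $\eps<\frac16$ is necessary.

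\begin{problem}
Determine the supremum of the admissible values of $\eps$ in Theorem~\ref{thm:main}.
\end{problem}

\section{Proof of Theorem~\ref{thm:frac}}\label{sec:frac}

Two of our steps resemble the argument of McDonald, Puleo, and Tennenhouse~\cite{MPT} on packing and covering triangles. They view the triangles through a vertex $v$ as paths in a network from $N^+(v)$ to $N^-(v)$, compare flows with cuts there, and then delete $v$ together with the arcs that were used. The cut inequality \eqref{eq:cut}, which can be read in their network, supplies the detours on which this section is built, and it is what resolves the hardest length, $\ell=7$. Later, we dispose of a vertex by routing its out-arcs back to its in-arcs. Menger's Theorem does not control path lengths; we rely on linear programming duality and on the supply of paths in Lemma~\ref{lem:paths}.

Fix $\ell\geq6$ and $\eps_0=10^{-5}$. Constants in $O(\cdot)$ depend only on $\ell$. A \emph{$j$-path} has $j$ arcs, and a $j$-path from $x$ to $x$ means a $j$-cycle through $x$. The \emph{degree} of a vertex counts arcs in both directions.

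\begin{lemma}\label{lem:paths}
Let $D$ be an oriented graph and let $U\subseteq V(D)$ have large size $m$. Suppose that every vertex of $D$ has at least $(\frac12-\eps_0)m$ out-neighbors and at least $(\frac12-\eps_0)m$ in-neighbors in $U$. Then for all $x,y\in V(D)$ and $3\leq j\leq\ell$, there are at least $3^{-j}m^{j-1}$ $j$-paths from $x$ to $y$ with interior in $U$.
\end{lemma}

\begin{proof}
Choose $A\subseteq N^+(x)\cap U$ and $B\subseteq N^-(y)\cap U$, each of size $\lceil(\frac12-\eps_0)m\rceil$. Write $e(X,Y)$ for the number of arcs from $X$ to $Y$, and put $s(X,Y)=e(X,Y)-e(Y,X)$. In $D[U]$ each vertex has at most $2\eps_0m$ non-neighbors, and its indegree and outdegree differ by at most $2\eps_0m$. In particular, $e(A,B)+e(B,A)\geq(\frac14-2\eps_0)m^2$.

Let $X_1=A\setminus B$, $X_2=A\cap B$, $X_3=B\setminus A$ and $X_4=U\setminus(A\cup B)$. With $k=\sizeof{X_1}=\sizeof{X_3}$, we have
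\[
s(A,B)=s(X_1,X_2)+s(X_3,X_4)+s(U,X_3)\geq -k(m-2k)-\eps_0m^2\geq-(\tfrac18+\eps_0)m^2.
\]
Thus $e(A,B)\geq m^2/17$, whatever $x$ and $y$ are. Taking the first $j-3$ steps arbitrarily in $U$, we obtain at least $(\frac12-\eps_0)^{j-3}m^{j-1}/17$ walks from $x$ to $y$. Only $O(m^{j-2})$ of them fail to be paths.
\end{proof}

\subsection*{Passing to a limit}
Suppose Theorem~\ref{thm:frac} is false. Then for each $i$ there is a balanced $(1/i)$-dense oriented graph $D_i$ on $n_i\geq i$ vertices with no fractional $\ell$-decomposition. By Farkas' Lemma there is a real weighting $u_i$ of its arcs such that every $\ell$-cycle has nonnegative weight, but $\sum_e u_i(e)<0$.

Call a weighting of the form $xy\mapsto p(y)-p(x)$ a \emph{gradient}. Adding a gradient to $u_i$ does not change $\sum_e u_i(e)r(e)$ for any circulation $r$. Choose a circulation $r_i^*$ with values in $[0,1]$ that minimizes this sum. The minimum is negative, since $r\equiv1$ is a circulation. By duality for minimum-cost circulations, we can add a gradient to $u_i$ so that the minimum equals $\sum_e\min\{u_i(e),0\}$. After scaling, we have
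\begin{equation}\label{eq:norm}
\sum_e u_i(e)<0,\qquad \sum_e u_i(e)r_i^*(e)=-n_i^2,\qquad \sum_e\sizeof{u_i(e)}\leq 2n_i^2.
\end{equation}

Let $\Omega$ be the ultraproduct of the sets $V(D_i)$ along a nonprincipal ultrafilter, and take all limits in $i$ along this ultrafilter. Let $\mu$ denote the Loeb probability measure on each $\Omega^k$. We use the standard properties of this construction; see Elek and Szegedy~\cite{ES}. Namely, $\mu$ is invariant under permuting coordinates, it satisfies Fubini's Theorem, and the limit of uniformly bounded functions on $V(D_i)^k$ is measurable, with integral equal to the limit of their averages.

The arcs of the $D_i$ define a set $E\subseteq\Omega^2$ of arcs. Almost every pair is joined by exactly one arc, and $\mu(N^+(x))=\mu(N^-(x))=\frac12$ for every $x$. Let $u$ be the limit of the $u_i$. By \eqref{eq:norm} we have $\int_E\min\{\sizeof u,M\}\leq2$ for every $M$, so $u$ is integrable and is finite almost everywhere.

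\begin{lemma}\label{lem:walks}
For every $k$ and almost every $(x_1,\dots,x_k)\in\Omega^k$, each closed walk of length $\ell$ on these vertices has nonnegative weight, with arcs counted according to multiplicity.
\end{lemma}

\begin{proof}
Suppose not. Then there is a closed walk of length $\ell$ on $\{1,\dots,k\}$, with rational weights $q_{ab}$ on its arcs and negative total weight, such that a positive measure of tuples satisfy $x_a\to x_b$ and $u(x_ax_b)<q_{ab}$ for all its arcs $ab$. For infinitely many $i$, a fixed positive proportion of the tuples in $V(D_i)^k$ then satisfy the same conditions with $u_i$.

By a theorem of Erd\H{o}s~\cite{Erdos}, a subset of $V^k$ of fixed positive density, with $V$ large, contains a product $X_1\times\dots\times X_k$ of disjoint sets of size $\ell$. Using a new vertex of $X_a$ at each visit to $a$, we obtain an $\ell$-cycle of negative weight in $D_i$, a contradiction.
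\end{proof}

The next lemma shows that any weight lost in the limit is nonnegative.

\begin{lemma}\label{lem:fatou}
Let $r_i$ be a circulation on $D_i$ with values in $[0,1]$, and let $r=\lim r_i$. Then $\lim n_i^{-2}\sum_e u_i(e)r_i(e)\geq\int_E ur$.
\end{lemma}

\begin{proof}
Fix a small $\kappa>0$, take $i$ large, and write $n=n_i$. Call an arc $e$ \emph{heavy} if $\sizeof{u_i(e)}>\kappa^{-2}$. There are at most $2\kappa^2n^2$ heavy arcs, so the set $W$ of vertices meeting more than $\kappa n$ of them has size at most $4\kappa n$. Let $B_i$ consist of the heavy arcs and all arcs meeting $W$. Then $\sizeof{B_i}=O(\kappa)n^2$.

We write the restriction of $r_i$ to $B_i$ as a nonnegative combination of short paths. For $w\in W$, let $\alpha$ be the flow into $w$ from outside $W$, and $\beta$ the flow from $w$ to outside $W$. Conservation at $w$ gives $\sizeof{\alpha-\beta}\leq\sizeof W$. Unless $\alpha=\beta=0$, give each path $x\to w\to y$ with $x,y\notin W$ the coefficient $r_i(xw)r_i(wy)/\max\{\alpha,\beta\}$. This leaves a total flow of $\sizeof{\alpha-\beta}$ between $w$ and the outside of $W$. Represent all remaining flow on $B_i$ by single arcs. The paths starting or ending at any given vertex now have total coefficient $O(\kappa)n$.

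Close each path to an $\ell$-cycle by a uniformly random returning path. By Lemma~\ref{lem:paths}, a given arc occurs on the returning path with probability $O(n^{-1})$ if it contains an end of that path, and with probability $O(n^{-2})$ otherwise. So the returning paths give each arc an expected total coefficient of $O(\kappa)$. Since all the cycles have nonnegative weight,
\[
\sum_{e\in B_i}u_i(e)r_i(e)\geq-O(\kappa)\sum_e\sizeof{u_i(e)}\geq-O(\kappa)n^2.
\]
Outside $B_i$ the weights are uniformly bounded. Hence the limit in the statement is at least $\int_{E\setminus B}ur-O(\kappa)$, where $B$ is the ultraproduct of the $B_i$. As $\mu(B)=O(\kappa)$ and $u$ is integrable, the result follows on letting $\kappa\to0$.
\end{proof}

Taking $r_i\equiv1$ gives $\int_Eu\leq0$. We will show that $u$ is almost everywhere the gradient of an integrable function. This will finish the proof: the limit $r^*$ of the $r_i^*$ is a circulation, so $\int_E ur^*=0$, while \eqref{eq:norm} and Lemma~\ref{lem:fatou} give $\int_Eur^*\leq-1$.

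\subsection*{Triangles and detours}
For $x,y\in\Omega$, let $c(x,y)=\mu(N^+(x)\cap N^-(y))$. This equals $\frac12-\mu(N^+(x)\cap N^+(y))$, so $c$ is symmetric. For an arc $xy$, the number $c(x,y)$ therefore measures both the triangles containing $xy$ and the \emph{detours} $x\to v\to y$ of $xy$. The \emph{cost} of such a detour is
\[
\sigma(x,v,y)=u(xv)+u(vy)-u(xy).
\]

In the network at $v$, a vertex $y\in N^+(v)$ has outdegree $c(v,y)$ into $N^-(v)$. By symmetry of $c$, this is also its indegree within $N^+(v)$. Counting the arcs inside a measurable set $S\subseteq N^+(v)$ gives
\begin{equation}\label{eq:cut}
\int_S c(v,y)\,d\mu(y)\geq\tfrac12\mu(S)^2,
\end{equation}
with equality for $S=N^+(v)$. The same holds for $S\subseteq N^-(v)$. In particular $c>0$ almost everywhere, and $8c$ is the density of a probability measure $\lambda$ on $E$.

Choose a triangle $x\to y\to z\to x$ uniformly at random, and then independently choose a uniformly random detour of each side. Let $\tau$ be the weight of the triangle and let $\sigma_1,\sigma_2,\sigma_3$ be the costs of the detours. Each side has law $\lambda$, so a side together with its detour is a uniformly random transitive triple. Each arc of a detour thus has density $8(\frac12-c)$ on $E$. Setting $a=\Ex\tau$ and $b=\Ex\sigma_1$, we obtain
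\begin{equation}\label{eq:ab}
a+b=24\int_E cu+\Bigl(16\int_E(\tfrac12-c)u-8\int_E cu\Bigr)=8\int_Eu\leq0.
\end{equation}

Suppose $3k\leq\ell\leq6k$, and write $\ell-3k=j_1+j_2+j_3$ with integers $k\geq j_1\geq j_2\geq j_3\geq0$. Go around the triangle $k$ times, replacing its sides by their detours $j_1$, $j_2$ and $j_3$ times respectively. Our six random vertices have a density with respect to $\mu$, as will all random tuples below, so Lemma~\ref{lem:walks} gives
\begin{equation}\label{eq:wind}
k\tau+j_1\sigma_1+j_2\sigma_2+j_3\sigma_3\geq0\quad\text{almost surely}.
\end{equation}
Taking expectations, we get
\begin{equation}\label{eq:mean}
ka+(\ell-3k)b\geq0.
\end{equation}

\begin{lemma}\label{lem:tight}
We have $a+b=0$. Moreover, for some $k$ with $3k<\ell\leq6k$, equality holds almost surely in \eqref{eq:wind}.
\end{lemma}

\begin{proof}
If $\ell\neq7$, then both $k=\lfloor\ell/4\rfloor$ and $k=\lceil\ell/4\rceil$ satisfy $3k\leq\ell\leq6k$. A convex combination of the two instances of \eqref{eq:mean}, with positive coefficient on the first, reads $\frac\ell4(a+b)\geq0$. By \eqref{eq:ab} we have $a+b=0$, and equality holds for $k=\lfloor\ell/4\rfloor$.

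Now let $\ell=7$. Let $t(xy)$ be the average cost of a detour of $xy$, so that $\int t\,d\lambda=b$. Choose a uniformly random $2$-path $x\to v\to y$, and put $Y=\min\{t(xv),t(vy)\}$. For real $\theta$, let $S^+_v$ and $S^-_v$ be the sets of out-neighbors and in-neighbors joined to $v$ by an arc with $t>\theta$. By \eqref{eq:cut},
\begin{align*}
\Pr(Y>\theta)&=4\int\mu(S^-_v)\mu(S^+_v)\,d\mu(v)\\
&\leq 4\int\bigl(\tfrac12\mu(S^-_v)^2+\tfrac12\mu(S^+_v)^2\bigr)\,d\mu(v)\leq8\int_{\{t>\theta\}}c=\lambda(t>\theta).
\end{align*}
It follows that $\Ex Y\leq b$.

Extend the $2$-path to a closed walk of length $6$ as follows. With probability $\frac12$ we have $y\to x$. The three vertices then form a uniformly random triangle, and we go around it twice, with expected weight $2a$. Otherwise $xy$ is an arc with law $\lambda$, and our path is a uniformly random detour of it. We then choose a uniformly random triangle on $xy$ and follow random detours of its other two sides, with expected total weight $a+3b$.

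Replacing one occurrence of $xv$ or of $vy$ by a detour gives a closed walk of length $7$. By Lemma~\ref{lem:walks}, averaged over the detour, the walk of length $6$ almost surely has weight at least $-Y$. Hence $\frac32(a+b)+b\geq0$, that is, $3a+5b\geq0$. Also $2a+b\geq0$, by \eqref{eq:mean} with $k=2$. Since
\[
(3a+5b)+2(2a+b)=7(a+b)\leq0,
\]
we have $a+b=0$, and equality holds for $k=2$.
\end{proof}

\begin{lemma}\label{lem:const}
Almost every detour has cost $b$, and almost every triangle has weight $-b$.
\end{lemma}

\begin{proof}
In the equality given by Lemma~\ref{lem:tight} we have $j_1\geq1$. Given the triangle, the three costs are independent, so $\sigma_1$ must be conditionally constant. Thus $\sigma(x,v,y)=t(xy)$ for almost every detour, where $t(xy)$ again denotes the average cost.

Call a tuple \emph{transitive} if each entry sends an arc to all later entries. Almost every transitive tuple $(v,x,y,z)$ has finite weights, and so satisfies
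\[
\sigma(v,x,y)+\sigma(v,y,z)=\sigma(v,x,z)+\sigma(x,y,z).
\]
This gives $t(vy)=t(xz)$ almost everywhere. Consequently
\begin{equation}\label{eq:five}
t(vy)=t(vy')\quad\text{for almost every transitive tuple }(v,x,y,y',z).
\end{equation}

Fix a typical $v$, and suppose that $t(vy)$ is not almost everywhere constant in $y$. A threshold for its value splits $N^+(v)$ into sets $S$ and $S'$ of positive measure. Name them so that the arcs from $S$ to $S'$ have positive measure. By two applications of the Cauchy--Schwarz inequality, a positive measure of choices $x,y\in S$ and $y',z\in S'$ have all four arcs from $\{x,y\}$ to $\{y',z\}$. By symmetry, a quarter of these also have $x\to y$ and $y'\to z$. This contradicts \eqref{eq:five}.

So $t(xy)=g(x)$ almost everywhere, for some function $g$. Reversing all arcs shows likewise that $t(xy)=g'(y)$ for some $g'$. Suppose $g$ is not almost everywhere constant. Choose $\theta$ so that $A=\{g\leq\theta\}$ has measure strictly between $0$ and $1$, and let $A'=\{g'\leq\theta\}$. Up to null sets, $N^+(x)\subseteq A'$ for $x\in A$, and $N^+(x)\cap A'=\emptyset$ for $x\notin A$. Therefore $\mu(A')=\frac12$ and $N^+(x)=A'$ for almost all $x\in A$. But then $c=0$ almost everywhere on $A\times A$, which is impossible.

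Hence the cost is almost everywhere constant, and the constant is $b$. Equality in \eqref{eq:wind} now makes $\tau$ almost surely constant, with value $a=-b$.
\end{proof}

It remains to show that $b=0$. Start from a random triangle and, $\ell-3$ times in succession, replace an arc by a random detour. This is possible because $c>0$ almost everywhere. It shows that a positive measure of $\ell$-cycles have weight $-b+(\ell-3)b=(\ell-4)b$, so $b\geq0$. If $\ell\neq8$, then $k=\lfloor\ell/3\rfloor$ satisfies $4k>\ell$. Now \eqref{eq:mean} reads $(\ell-4k)b\geq0$, so $b=0$.

If $\ell=8$, choose a uniformly random $4$-path, say from $x$ to $y$, and then a uniformly random $4$-path from $y$ to $x$. The measure of $4$-paths from $x$ to $y$ is $\int c(x,z)c(z,y)\,d\mu(z)$, which is symmetric in $x$ and $y$. Hence the second path is also uniform among all $4$-paths, and each of the eight arcs is uniform on $E$. The expected weight is $16\int_Eu=2(a+b)=0$. This distribution has positive density at almost every $8$-cycle, so almost every $8$-cycle has weight $0$. In particular $4b=0$.

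Finally, extend $u$ by setting $u(yx)=-u(xy)$ for $xy\in E$. Since $b=0$, Lemma~\ref{lem:const} says that $u(xy)+u(yz)+u(zx)=0$ for almost all $x,y,z$. Integrating over $z$ gives $u(xy)=p(y)-p(x)$, where $p(x)=\int u(zx)\,d\mu(z)$. So $u$ is a gradient, and Theorem~\ref{thm:frac} follows.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We dispose of vertices in batches until only a bounded set remains, and we prepare in advance for whatever is left there. This scheme is the iterative absorption method of \cite{KO,BKLO}, with nested vertex sets as in \cite{GKLMO}. From now on, ``decomposable'' means having an $\ell$-decomposition, and we assume that $\eps_1\leq\eps_0/2$. We first need a way of routing many paths at once.

\begin{lemma}\label{lem:route}
There is $\gamma_0>0$ with the following property. Let $D$, $U$ and $m$ be as in Lemma~\ref{lem:paths}, with $\eps_0/2$ in place of $\eps_0$, and let $m^{-1/2}\leq\gamma\leq\gamma_0$. Suppose we are given at most $\gamma m^2$ requests, each for a path with specified ends and a specified length between $3$ and $\ell$. If each vertex is an end in at most $\gamma m$ requests, then the requests can be met by arc-disjoint paths with interiors in $U$ whose union has maximum degree at most $2\sqrt\gamma\,m$.
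\end{lemma}

\begin{proof}
Choose the paths in turn, allowing a vertex in the interior only if its degree in the earlier paths is below $\sqrt\gamma\,m$. All degrees then stay below $\sqrt\gamma\,m+2+2\gamma m\leq2\sqrt\gamma\,m$, so Lemma~\ref{lem:paths} applies to the unused arcs. At most $2\ell\sqrt\gamma\,m$ vertices are disallowed. They exclude $O(\sqrt\gamma)m^{j-1}$ of the at least $3^{-j}m^{j-1}$ candidate $j$-paths.
\end{proof}

We also use the following special case of a theorem of Ehard, Glock, and Joos \cite[Theorem~1.2]{EGJ}.

\begin{theorem}[\cite{EGJ}]\label{thm:egj}
Let $\xi=1/(100\ell^2)$ and let $\Delta$ be large. Let $\mathcal H$ be an $\ell$-uniform hypergraph with maximum degree at most $\Delta$, maximum codegree at most $\Delta^{1/2}$, and at most $\exp(\Delta^{\xi^2})$ edges. Given at most $\exp(\Delta^{\xi^2})$ sets $F\subseteq E(\mathcal H)$, each of size at least $\Delta^{3/2}$, there is a matching containing $(1\pm\Delta^{-\xi})\sizeof F/\Delta$ edges of each $F$.
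\end{theorem}

\begin{lemma}\label{lem:approx}
Let $D$ be an $(\eps_1/2)$-dense oriented graph on $n$ vertices with $\sizeof{d^+(v)-d^-(v)}\leq n^{3/4}$ for all $v$. Then $D$ has a family of arc-disjoint $\ell$-cycles such that the uncovered arcs form a graph of maximum degree $o(n)$.
\end{lemma}

\begin{proof}
We make the fractional weights small by the standard device of averaging over random subsets. Let $S$ be a uniformly random set of $s=\lceil\sqrt n\,\rceil$ vertices. Call $S$ \emph{good} if $d^\pm_{D[S]}(v)$ is within $s^{2/3}$ of $\frac sn d^\pm_D(v)$ for all $v\in S$. By Hoeffding's inequality, $S$ is good with probability $1-o(1)$, even when conditioned to contain a given vertex.

If $S$ is good, then indegrees and outdegrees in $D[S]$ differ by at most $s^{3/4}$. Pair the units of excess outdegree with the units of excess indegree. Use Lemma~\ref{lem:route}, with $\gamma=s^{-1/4}$, to delete a $3$-path from the first vertex to the second for each pair. What remains is balanced and $\eps_1$-dense, and each vertex has lost $o(s)$ arcs. Let $\phi_S$ be a fractional $\ell$-decomposition of it, given by Theorem~\ref{thm:frac}. If $S$ is not good, let $\phi_S=0$.

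Let $\pi_j$ be the probability that $S$ contains $j$ given vertices, and put $\phi=\Ex\phi_S/\pi_2$. Under $\phi$, the cycles through one arc have total weight at most $1$, and those through two given arcs have total weight at most $\pi_3/\pi_2\leq2n^{-1/2}$. Those through a vertex $v$ have total weight
\[
(1-o(1))\,\frac{\pi_1}{\pi_2}\cdot\frac sn\,d^+(v)=(1-o(1))d^+(v).
\]

Select each $\ell$-cycle $C$ independently with probability $n^{1/4}\phi(C)$, and view the selected cycles as a hypergraph on $E(D)$. By Chernoff's bound, with high probability its degrees are at most $\Delta=n^{1/4}+n^{1/6}$, its codegrees are at most $\Delta^{1/2}$, and each $v$ lies on $(1-o(1))\Delta d^+(v)$ selected cycles. Theorem~\ref{thm:egj} gives arc-disjoint cycles of which $(1-o(1))d^+(v)$ pass through each $v$.
\end{proof}

The next lemma deals with the final remainder. The exchanges in its proof play the role of the transformers in \cite{BKLO}.

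\begin{lemma}\label{lem:absorb}
For every $M$ there is $M'$ such that the following holds for large $n$. Let $D$ be an $\eps_0$-dense oriented graph on $n$ vertices, let $X\subseteq V(D)$ satisfy $\sizeof X\leq10^{-\ell}n$, and let $H$ be an $\ell$-divisible subgraph of $D[X]$ with at most $M$ arcs. Then there is a subgraph $A$ of $D$ with at most $M'$ arcs, none inside $X$, such that both $A$ and $A\cup H$ are decomposable.
\end{lemma}

\begin{proof}
Call two vertices \emph{linked} if they are joined by at least $\eps_0n$ $2$-paths in each direction. We first show that each vertex $x$ is linked to all but at most $24\eps_0n$ vertices. Let $Y$ be the set of vertices with fewer than $\eps_0n$ in-neighbors in $N^+(x)$. Every vertex set $Z$ spans at least $\frac12\sizeof Z(\sizeof Z-2\eps_0n)$ arcs, so $\sizeof{Y\cap N^+(x)}\leq4\eps_0n$. Among the at most $(\frac12+\eps_0)n$ vertices outside $N^+(x)$, each vertex of $Y$ has at least $(\frac12-2\eps_0)n$ in-neighbors, and hence at most $3\eps_0n$ out-neighbors. So $\sizeof{Y\setminus N^+(x)}\leq8\eps_0n$. The other direction is symmetric.

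We may assume that $H$ has an arc, and we ignore isolated vertices. We will reduce $H$ to the empty graph by a bounded number of moves of two kinds: adding an $\ell$-cycle none of whose arcs has appeared before, and removing an $\ell$-cycle. This suffices, because if $A$ is the union of the added cycles, then the removed cycles decompose $A\cup H$.

A vertex is \emph{fresh} if it lies outside $X$ and has not yet been used. Every arc we add will have a fresh end. By Lemma~\ref{lem:paths}, any two vertices are joined by paths with fresh interior of every length from $3$ to $\ell$. For linked vertices this also holds for length $2$. Suppose that $P$ is a $j$-path of the current graph from $x$ to $y\neq x$, that $P'$ is a $j$-path from $x$ to $y$ made of new arcs, and that $Q$ is an $(\ell-j)$-path from $y$ to $x$ with fresh interior. Then we can \emph{exchange} $P$ for $P'$ by adding $P'\cup Q$ and removing $P\cup Q$.

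First make the graph connected, by adding cycles formed from a $3$-path and an $(\ell-3)$-path between vertices of different components. Take an Euler tour. At each visit to a vertex, add an $\ell$-cycle through that vertex whose other vertices are fresh, and splice it into the tour. We obtain a closed trail $x_0x_1\dots x_{L-1}x_0$ through all current arcs, in which $\ell$ divides $L$ and any four consecutive vertices are distinct. Indices are taken modulo $L$.

Set aside a fresh vertex $z$. For each $i$ in turn, exchange the $3$-path from $x_{i-1}$ to $x_{i+2}$ for one with fresh interior, and rename the new vertices $x_i$ and $x_{i+1}$. Choose each of them to be linked to $z$ and to the two vertices currently four places from it on the trail. This excludes at most $120\eps_0n$ further vertices, so one of the $n^2/27$ paths given by Lemma~\ref{lem:paths} is available. Afterwards all the $x_i$ are distinct, and each $x_i$ is linked to $z$ and to $x_{i+4}$.

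Finally, for each $i$ divisible by $\ell$, exchange the $4$-path from $x_{i-2}$ to $x_{i+2}$ for one that has $z$ as its middle vertex and two fresh vertices beside it. The links to $z$ provide this path. The returning $(\ell-4)$-path exists because $\ell-4\geq2$ and its ends are linked. The trail is now a union of $\ell$-cycles through $z$, and we remove them.
\end{proof}

We can now prove the theorem. Put $\eps=\eps_1/10$. Choose $\rho>0$ small in terms of $\eps$ and $\ell$, then $q>0$ small in terms of $\rho$, and then a large integer $m_0$. Let $D$ be an $\ell$-divisible $\eps$-dense oriented graph on $n$ vertices, with $n$ large in terms of all these constants.

Order the vertices at random, and take initial segments $V(D)=U_0\supseteq U_1\supseteq\cdots$ with $\sizeof{U_{i+1}}=\lfloor\rho\sizeof{U_i}\rfloor$. Let $h$ be the last index with $\sizeof{U_h}\geq m_0$, so that $\sizeof{U_h}<m_0/\rho$. We may fix the order so that for all $i<h$ and $v\in U_i$,
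\begin{equation}\label{eq:vortex}
\Bigl\lvert\,\sizeof{N^\pm(v)\cap U_{i+1}}-\frac{\sizeof{U_{i+1}}}{n}\,d^\pm(v)\Bigr\rvert\leq\sizeof{U_{i+1}}^{2/3}.
\end{equation}
Indeed, Hoeffding's inequality bounds the expected number of failures by
\[
\sum_{i<h}4\sizeof{U_i}\exp\bigl(-\sizeof{U_{i+1}}^{1/3}\bigr)<1.
\]

For each of the boundedly many $\ell$-divisible subgraphs $H$ of $D[U_h]$ in turn, obtain a graph $A_H$ from Lemma~\ref{lem:absorb}. Take $X$ to be $U_1$ together with the vertices of the graphs already chosen. Then the $A_H$ are arc-disjoint and have no arcs inside $U_1$. Let $D_0$ be obtained from $D$ by deleting their arcs.

By removing $\ell$-cycles and discarding isolated vertices, we construct graphs $D_0\supseteq D_1\supseteq\dots\supseteq D_h$ with the following properties:
\begin{enumerate}
\item $D_i$ is $\ell$-divisible and has vertex set $U_i$;
\item $D_i$ contains $D[U_{i+1}]$;
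\item the arcs of $D[U_i]$ missing from $D_i$ form a graph of maximum degree at most $\rho^2\sizeof{U_i}$.
\end{enumerate}
These hold for $D_0$. Suppose we have $D_i$ with $i<h$. Write $U=U_{i+1}$, $m=\sizeof U$ and $W=U_i\setminus U$, and let $G$ be $D_i$ with the arcs inside $U_{i+2}$ deleted. By \eqref{eq:vortex} and (3), every vertex of $G$ has at least $(\frac12-2\eps)m$ out-neighbors and at least $(\frac12-2\eps)m$ in-neighbors in $U$.

We first reserve some arcs at each vertex of $W$. Apply Lemma~\ref{lem:route} in $G$, with $\gamma=4q/\rho$, requesting $\lceil qm\rceil$ triangles through each $v\in W$. Keep only the $2$-path $x\to v\to y$ of each triangle, and let $R$ be the union of these paths. Its maximum degree is at most $q^{1/3}m$. Apply the lemma again in $G[U]$, requesting a $3$-path from $x$ to $y$ for each such $2$-path. The union $Q$ of the resulting paths has maximum degree at most $2q^{1/6}m$, and $d^+-d^-$ is the same in $Q$ as in $R$ at every vertex.

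Let $G'$ be obtained from $D_i$ by deleting the arcs of $R$ and all arcs inside $U$ other than those of $Q$. Then $G'$ is $2\eps$-dense. Since $D$ and $D_i$ are balanced, (2) and \eqref{eq:vortex} show that indegrees and outdegrees in $G'$ differ by at most $2m^{2/3}$. By Lemma~\ref{lem:approx}, there are arc-disjoint $\ell$-cycles in $G'$ that leave at most $qm/2$ of its arcs at each vertex. Remove these cycles from $D_i$.

We now dispose of the vertices of $W$. Extend each remaining arc $v\to w$ inside $W$ to a path $x\to v\to w\to y$, with $x\neq y$, using two unused arcs of $R$. This is possible because $R$ has $\lceil qm\rceil$ arcs in each direction at each vertex of $W$. Apart from these paths, each $v\in W$ has equally many in-arcs and out-arcs left, all with their other ends in $U$. Pair them into $2$-paths through $v$.

Every remaining arc meeting $W$ now lies on exactly one of these paths, and each vertex of $U$ is an end of at most $2q^{1/3}m$ of them. Close them all to $\ell$-cycles by applying Lemma~\ref{lem:route} in $G[U]-E(Q)$. The required lengths are $\ell-3$ and $\ell-2$, both at least $3$. Remove these cycles, delete $W$, and call the result $D_{i+1}$. No arc inside $U_{i+2}$ was used, and the arcs used inside $U$ have maximum degree at most $5q^{1/6}m\leq\rho^2m$. Thus (1)--(3) hold for $D_{i+1}$.

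At the end, $H=D_h$ is an $\ell$-divisible subgraph of $D[U_h]$. The removed cycles, a decomposition of $A_H\cup H$, and decompositions of all $A_{H'}$ with $H'\neq H$ together form an $\ell$-decomposition of $D$.

\end{document}
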